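\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\dT}{\mathbb{T}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nex}{\overline{\mathcal{E}}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\brh}{\boldsymbol{\rho}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\liml}{\xrightarrow{\ \mathcal{L}\ }}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1. }}{\hfill$\Box$\par\medskip}

\newtheorem{defi}{Definition}[section]
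\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{Corollary}[defi]{Corollary}
\newtheorem{Theorem}[defi]{Theorem}

\title{A short proof of the limit theorems for random coefficients\\ bifurcating autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of de Saporta, G\'egout-Petit and Marsalle on least-squares estimation for a random coefficients bifurcating autoregressive process observed on a Galton-Watson tree: consistency, convergence rates, quadratic strong law and asymptotic normality. The proof rests on two linear recursions, one for the empirical moments of a generation and one for the normalized martingale of the estimator. It needs at most half as many moments as the original. We also correct a normalization and some constants, and make a necessary non-degeneracy condition explicit.
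\end{abstract}

\section{Introduction}
Bifurcating autoregressive (BAR) processes go back to the work of Cowan and Staudte \cite{CS} on cell lineages. The characteristic of a cell is an affine function of that of its mother plus a noise, and the noises of two sisters may be correlated. When a single growing tree is observed, the asymptotic theory has followed two routes. The first is the theory of bifurcating Markov chains, due to Guyon \cite{Guy} and carried over to Galton-Watson trees by Delmas and Marsalle \cite{DM}. The second uses martingales indexed by generations, see Bercu, de Saporta and G\'egout-Petit \cite{BSG}, and \cite{SGM11} for missing data.

Random coefficients were considered by Bui and Huggins \cite{BH} and by Blandin \cite{Bla}. De Saporta, G\'egout-Petit and Marsalle \cite{SGM} allow both missing data and arbitrary correlations between the coefficients and the noise. Their proof uses both routes. Laws of large numbers come from the geometric ergodicity of an auxiliary chain and a second moment formula over pairs of lineages. Rates come from a martingale theorem with six hypotheses, whose proof and application involve Wei's lemma and a Riccati equation, and which is applied anew for each variance term. The simplest earlier treatment that we know is by Bercu and Blandin \cite{BB}, for a fully observed tree with coefficients independent of the noise. They avoid Markov chains by treating the empirical moments one degree at a time with the Rademacher-Menchov theorem, but they keep the self-normalized martingale decomposition of \cite{BSG}.

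In this paper we prove the five main theorems of \cite{SGM} without these tools. We make two observations. First, the vector of normalized empirical moments of generation $n$ satisfies $u_{n+1}=Qu_n+\Delta_n$, where $Q$ is a triangular matrix with convergent powers and $\Delta_n$ is geometrically small in $L^2$. This gives the law of large numbers and all the moment bounds together. Second, if the martingale of the estimator is normalized by the \emph{deterministic} factor $m^{n/2}$, where $m$ is the mean number of observed daughters, it becomes a stable autoregression bounded in $L^4$. The rate follows from the bound, and the quadratic strong law follows by squaring the recursion. This law holds for all quadratic forms at once, so a single lemma covers all the variance terms. The only limit theorems we import are the growth of a supercritical Galton-Watson process and the classical strong law and central limit theorem for martingales.

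Several ingredients have antecedents. Recursions for empirical moments appear in \cite{BSG,BB}. Splitting a branching population into its mean evolution and martingale increments is a classical method; see \cite{BBC} for a recent general form. Fourth moment bounds are used for bifurcating Markov chains in \cite{BDG}. Squaring the recursion is the usual way to find the empirical covariance of a stable autoregression, see e.g.\ \cite{Duf}. The filtration in our last section is that of \cite{SGM}.

Section~\ref{sec model} describes the model. Section~\ref{sec est} defines the estimators, states the results and compares them with the statements printed in \cite{SGM}. The law of large numbers is proved in Section~\ref{sec lln}, the rates in Section~\ref{sec rate}, and asymptotic normality in Section~\ref{sec clt}.

\section{Model}\label{sec model}
Cells are labelled by positive integers, and the daughters of $k$ are $2k$ and $2k+1$. Let $\dG_n=\{2^n,\dots,2^{n+1}-1\}$ and $\dT_n=\dG_0\cup\dots\cup\dG_n$. The characteristics $X_k$ and the observation indicators $\delta_k$ are defined from $X_1$ and $\delta_1=1$ by
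\begin{equation}\label{model}
X_{2k+i}=a_i+\veps_{2k+i}+(b_i+\eta_{2k+i})X_k,\qquad \delta_{2k+i}=\delta_k\xi_k^i,\qquad i\in\{0,1\}.
\end{equation}
Here $\bth=(a_0,b_0,a_1,b_1)^t$ is the parameter, written $(a,b,c,d)^t$ in \cite{SGM}. The pairs $\xi_k=(\xi_k^0,\xi_k^1)\in\{0,1\}^2$ are i.i.d. We set $\pi_i=\dE[\xi_1^i]$, $p_{01}=\dE[\xi_1^0\xi_1^1]$ and $m=\pi_0+\pi_1$. The hypotheses of \cite{SGM} are in force throughout, for some $\kappa\ge1$.
\begin{description}
\item[(H.1)] The noise vectors $(\veps_{2k},\eta_{2k},\veps_{2k+1},\eta_{2k+1})$, $k\geq1$, are i.i.d.\ and independent of $X_1$.
\item[(H.2)] The noise and $X_1$ belong to $L^{4\kappa}$. The noise is centered, with $\dE[\veps_{2+i}^2]=\sigma_\veps^2>0$ and $\dE[\eta_{2+i}^2]=\sigma_\eta^2>0$ for $i\in\{0,1\}$. We write $\rho_\veps=\dE[\veps_2\veps_3]$, $\rho_\eta=\dE[\eta_2\eta_3]$, $\rho_{ij}=\dE[\veps_{2+i}\eta_{2+j}]$ and $\rho=(\rho_{01}+\rho_{10})/2$.
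\item[(H.3)] The sequence $(\xi_k)$ is independent of the family formed by $X_1$ and the noise.
\item[(H.4)] $m>1$.
\item[(H.5)] $\dE[|B|^{4\kappa}]<1$, where the law of $(A,B)$ is the mixture of the laws of $(a_i+\veps_{2+i},\,b_i+\eta_{2+i})$, $i\in\{0,1\}$, with weights $\pi_i/m$.
\end{description}
Since $m\le 1+p_{01}$, we have $\pi_i\ge p_{01}>0$. Let $\dG_n^*$ and $\dT_n^*$ be the sets of observed cells ($\delta_k=1$) in $\dG_n$ and $\dT_n$, and put $N_n=|\dT_{n-1}^*|$. The sequence $(|\dG_n^*|)$ is a supercritical Galton-Watson process with bounded offspring. Hence $m^{-n}|\dG_n^*|$ converges a.s.\ to a finite limit $W$, and $\{W>0\}$ coincides a.s.\ with the survival event $\nex$, which has positive probability \cite[Chapter~I]{Har}.

For independent copies $(A_\ell,B_\ell)$ of $(A,B)$, the series
$Y=\sum_{\ell\ge1}B_1\cdots B_{\ell-1}A_\ell$
converges in $L^{4\kappa}$, because $\|B\|_{4\kappa}<1$. Its sum has the same law as $A+BY$, with $(A,B)$ independent of $Y$.

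We collect the randomness used at the division of cell $k$ in $\zeta_k=(\xi_k,\veps_{2k},\eta_{2k},\veps_{2k+1},\eta_{2k+1})$. We write $\zeta=(\xi,\veps_2,\eta_2,\veps_3,\eta_3)$ for a generic such vector, independent of $Y$. For a scalar, vector or matrix valued function $f(x,\zeta)$, set $f[k]=f(X_k,\zeta_k)$ and
\[
\rG_n(f)=\sum_{k\in\dG_n^*}f[k],\qquad \rT_n(f)=\sum_{k\in\dT_n^*}f[k],\qquad \overline f(x)=\dE[f(x,\zeta)],\qquad \av f=\dE[f(Y,\zeta)].
\]
Finally, let $\cF_n$ be generated by $X_1$ and the $\zeta_k$, $k<2^n$. For $k\in\dG_n$, the variables $X_k$ and $\delta_k$ are $\cF_n$-measurable, while the $\zeta_k$ are i.i.d.\ and independent of $\cF_n$.

\section{Estimation}\label{sec est}
\subsection{Estimators}
The parameters are $\bth$, $\bsi=(\sigma_\veps^2,\rho_{00},\rho_{11},\sigma_\eta^2)^t$ and $\brh=(\rho_\veps,\rho,\rho_\eta)^t$. Introduce the errors $e_i=\xi^i(\veps_{2+i}+\eta_{2+i}x)$ and the regressors
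\begin{gather*}
h_0=\xi^0(1,x,0,0)^t,\qquad h_1=\xi^1(0,0,1,x)^t,\\
\phi_0=\xi^0(1,2x,0,x^2)^t,\qquad \phi_1=\xi^1(1,0,2x,x^2)^t,\qquad \psi=\xi^0\xi^1(1,2x,x^2)^t .
\end{gather*}
By (H.2) and (H.3),
\begin{equation}\label{regr}
\dE[e_i\mid\xi]=0,\qquad \dE[e_i^2\mid\xi]=\phi_i^t\bsi,\qquad \dE[e_0e_1\mid\xi]=\psi^t\brh .
\end{equation}
All sums over $i$ run over $\{0,1\}$. The design matrices are $S_n=\rT_n(\sum_ih_ih_i^t)$, $U_n=\rT_n(\sum_i\phi_i\phi_i^t)$ and $V_n=\rT_n(\psi\psi^t)$. The estimators of \cite{SGM} are
\begin{gather*}
\wh\bth_n=S_{n-1}^{-1}\sum_{k\in\dT_{n-1}^*}\sum_iX_{2k+i}\,h_i[k],\\
\wh\bsi_n=U_{n-1}^{-1}\sum_{k\in\dT_{n-1}^*}\sum_i\wh\eps_{2k+i}^{\,2}\,\phi_i[k],\qquad
\wh\brh_n=V_{n-1}^{-1}\sum_{k\in\dT_{n-1}^*}\wh\eps_{2k}\wh\eps_{2k+1}\,\psi[k],
\end{gather*}
where $\wh\eps_{2k+i}=\delta_{2k+i}X_{2k+i}-h_i[k]^t\wh\bth_\ell$ for $k\in\dG_\ell^*$. We set $\wh\bth_0=0$, and an estimator is set to $0$ when its design matrix is singular. On $\nex$ this will concern only finitely many indices. Note that $\wh\bth_n$ is $\cF_n$-measurable.

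Let $\bsi_n$ and $\brh_n$ be given by the same formulas as $\wh\bsi_n$ and $\wh\brh_n$, with the true errors $\eps_{2k+i}=e_i[k]$ in place of the residuals $\wh\eps_{2k+i}$. Put
\[
g=\sum_ie_ih_i,\qquad g^\sigma=\sum_i(e_i^2-\phi_i^t\bsi)\phi_i,\qquad g^\rho=(e_0e_1-\psi^t\brh)\psi .
\]
For observed $k$ we have $\delta_{2k+i}X_{2k+i}=h_i[k]^t\bth+e_i[k]$. Therefore, whenever the inverses exist,
\begin{equation}\label{errors}
\wh\bth_n-\bth=S_{n-1}^{-1}\rT_{n-1}(g),\qquad \bsi_n-\bsi=U_{n-1}^{-1}\rT_{n-1}(g^\sigma),\qquad \brh_n-\brh=V_{n-1}^{-1}\rT_{n-1}(g^\rho).
\end{equation}

\subsection{Main results}
The limiting matrices, which \cite{SGM} writes out entry by entry, are
\begin{gather*}
S=\sum_i\av{h_ih_i^t},\qquad U=\sum_i\av{\phi_i\phi_i^t},\qquad V=\av{\psi\psi^t},\qquad \Sigma=\sum_i\av{(1+x^2)h_ih_i^t},\\
\Gamma=\av{gg^t},\qquad \Gamma^\sigma=\av{g^\sigma(g^\sigma)^t},\qquad \Gamma^\rho=\av{g^\rho(g^\rho)^t}.
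\end{gather*}
The first four are Gram matrices. Thus $S$ and $\Sigma$ are invertible if and only if $Y$ is not constant, and $U$ and $V$ are invertible if and only if the support of $Y$ has at least three points. \emph{We assume that $S$ is invertible, and in statements about $\bsi$ or $\brh$ that $U$ and $V$ are invertible.} This holds, for instance, if $(\veps_2,\eta_2)$ has a density. It cannot be dispensed with, see (a) below. We set
\[
C=S^{-1}\Gamma S^{-1},\qquad q_{ij}(r)=(m-1)\av{x^r\,h_i^tCh_j},\qquad i,j\in\{0,1\},\ r\in\{0,1,2\}.
\]

\begin{Theorem}\label{th cons}
Almost surely on $\nex$, $\wh\bth_n\to\bth$. If $\kappa\ge2$, then also $\wh\bsi_n\to\bsi$ and $\wh\brh_n\to\brh$ a.s.\ on $\nex$.
\end{Theorem}

\begin{Theorem}\label{th rate}
If $\kappa\ge2$, then a.s.\ on $\nex$ we have $\|\wh\bth_n-\bth\|^2=o(n^\alpha m^{-n})$ for every $\alpha>1/2$, and
\[
\frac1n\sum_{\ell=1}^nN_\ell\,(\wh\bth_\ell-\bth)^tS\Sigma^{-1}S(\wh\bth_\ell-\bth)\longrightarrow\tr(\Gamma\Sigma^{-1}).
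\]
\end{Theorem}

\begin{Theorem}\label{th sigma}
If $\kappa\ge2$, then a.s.\ on $\nex$ we have $\bsi_n\to\bsi$ and
\[
\frac{N_n}{n}(\wh\bsi_n-\bsi_n)\longrightarrow U^{-1}\big(q_{00}(0)+q_{11}(0),\ 2q_{00}(1),\ 2q_{11}(1),\ q_{00}(2)+q_{11}(2)\big)^t.
\]
\end{Theorem}

\begin{Theorem}\label{th rho}
If $\kappa\ge2$, then a.s.\ on $\nex$ we have $\brh_n\to\brh$ and
\[
\frac{N_n}{n}(\wh\brh_n-\brh_n)\longrightarrow V^{-1}\big(q_{01}(0),\ 2q_{01}(1),\ q_{01}(2)\big)^t.
\]
\end{Theorem}

\begin{Theorem}\label{th clt}
Under $\dP_{\nex}=\dP(\,\cdot\mid\nex)$, if $\kappa\ge2$ then $\sqrt{N_n}\,(\wh\bth_n-\bth)\liml\cN(0,S^{-1}\Gamma S^{-1})$. If $\kappa\ge4$, then also
\[
\sqrt{N_n}\,(\wh\bsi_n-\bsi)\liml\cN(0,U^{-1}\Gamma^\sigma U^{-1}),\qquad
\sqrt{N_n}\,(\wh\brh_n-\brh)\liml\cN(0,V^{-1}\Gamma^\rho V^{-1}).
\]
\end{Theorem}

These are Theorems 3.1--3.5 of \cite{SGM}, whose arXiv text we quote. There the factor $\mathbf 1_{\{|\dG_n^*|>0\}}$ is used to express convergence on $\nex$. The conditions on $\kappa$ compare as follows.
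\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Theorem&\ref{th cons}, $\bth$&\ref{th cons}, $\bsi,\brh$&\ref{th rate}&\ref{th sigma}, \ref{th rho}&\ref{th clt}, $\bth$&\ref{th clt}, $\bsi,\brh$\\
\hline
least $\kappa$ in \cite{SGM}&2&4&4&8&4&8\\
least $\kappa$ here&1&2&2&2&2&4\\
\hline
\end{tabular}
\end{center}
Apart from evident misprints, our statements depart from the printed ones in three places. In each of them the printed version cannot hold in general.

\medskip\noindent(a) \emph{Invertibility.} It is asserted in \cite{SGM}, but it does not follow from (H.1--5). Take $X_1=1$, $a_i+b_i=1$, $|b_i|<1/2$ and $\veps_k=-\eta_k=\pm1/2$. Then $X_k=1$ for all $k$, and $\bth$ is not identifiable. Or take $X_1=1$, $\bth=0$ and $(\veps_k,\eta_k)$ uniform on $\{(\pm1,0),(0,\pm1)\}$. Then $X_k^2=1$ for all $k$, and every $U_n$ and $V_n$ is singular.

\medskip\noindent(b) \emph{Theorem~\ref{th rate}.} The rate has to be read on $\nex$, since $\wh\bth_n$ is eventually constant on extinction. The quadratic strong law is printed with the weight $N_\ell^{-1}$ instead of $N_\ell$. With that weight the limit would be $0$, by the rate.

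\medskip\noindent(c) \emph{The constants.} In \cite{SGM}, $q_{ij}(r)$ is introduced as the limit of
\[
\frac1n\sum_{k\in\dT_n^*}X_k^r(\wh\eps_{2k+i}-\eps_{2k+i})(\wh\eps_{2k+j}-\eps_{2k+j}).
\]
The proof of Lemma~\ref{lem resid} shows that our constant is this limit. If $J$ is the symmetric part of $\av{x^rh_ih_j^t}$, it equals $(m-1)\tr(\Gamma S^{-1}JS^{-1})$. The closed form in \cite{SGM} is $(m-1)\tr(\Gamma S^{-2}J)$, obtained by letting $S$ and $J$ commute, which they need not do. For example, if $\rho=\rho_\eta=0$, then $q_{01}(0)=2(m-1)p_{01}^2\rho_\veps/(\pi_0\pi_1)$, whereas the printed value is $(m-1)p_{01}^2\rho_\veps(\pi_0^{-2}+\pi_1^{-2})$.

\section{Polynomial functionals and consistency}\label{sec lln}
\subsection{Polynomial functionals}
All the functions met so far are of the following kind.

\begin{defi}
For an integer $s\ge0$, let $\cP_s$ be the linear span of the functions $\chi(\xi)\,x^j\,\varpi$, where $\chi$ is arbitrary, $0\le j\le s$, and $\varpi$ is a monomial of total degree at most $s$ in $(\veps_2,\eta_2,\veps_3,\eta_3)$. Vectors and matrices are treated entrywise. We call $f$ a score if $\dE[f(x,\zeta)\mid\xi]=0$ for all $x$.
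\end{defi}
Clearly $\cP_s\cP_{s'}\subset\cP_{s+s'}$. We have $e_i,h_i\in\cP_1$ and $\phi_i,\psi\in\cP_2$. By \eqref{regr}, $g\in\cP_2$ and $g^\sigma,g^\rho\in\cP_4$ are scores.

By induction on \eqref{model}, each $X_k$ is in $L^{4\kappa}$, and it is independent of $\zeta_k$. So if $f\in\cP_s$ with $s\le4\kappa$, then $f[k]$ is integrable and $\overline f$ is a polynomial of degree at most $s$. Given $\cF_n$, the sum $\rG_n(f)$ has independent terms. For scalar $f\in\cP_s$ this gives
\begin{align}
\dE[\rG_n(f)\mid\cF_n]&=\rG_n(\overline f)&&\text{if } s\le4\kappa,\label{m1}\\
\dE[\rG_n(f)^2\mid\cF_n]&=\rG_n(\overline{f^2})&&\text{if } s\le2\kappa\text{ and }\overline f=0,\label{m2}\\
\dE[\rG_n(f)^4\mid\cF_n]&\le\rG_n(\overline{f^4})+3\,\rG_n(\overline{f^2})^2&&\text{if } s\le\kappa\text{ and }\overline f=0.\label{m4}
\end{align}

\subsection{Law of large numbers}
\begin{Theorem}\label{th lln}
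Let $f\in\cP_s$.
\begin{itemize}
\item[(i)] If $s\le4\kappa$, then $\dE[\rG_n(f)]=O(m^n)$.
\item[(ii)] If $s\le2\kappa$, then $m^{-n}\rG_n(f)$ is bounded in $L^2$ and converges a.s.\ to $W\av f$.
\end{itemize}
\end{Theorem}

\begin{pf}
Let $s\le 4\kappa$ and $v(x)=(1,x,\dots,x^s)^t$. By the binomial formula, $\dE[v(A+Bx)]=Qv(x)$ for a lower triangular matrix $Q$ with diagonal $1,\dE[B],\dots,\dE[B^s]$. By (H.5), all these entries except the first have modulus less than $1$. Hence $Q^n$ converges to a projection $\Pi$ onto the line of fixed vectors of $Q$. This line is spanned by $\mu=\dE[v(Y)]$, because $Y$ has the law of $A+BY$.

Grouping the cells of $\dG_{n+1}^*$ by their mothers gives $\rG_{n+1}(v)=\rG_n(w)$, where
\[
w=\sum_i\xi^i\,v\big(a_i+\veps_{2+i}+(b_i+\eta_{2+i})x\big)\in\cP_s,\qquad \overline w=mQv .
\]
Thus $u_n=m^{-n}\rG_n(v)$ satisfies
\begin{equation}\label{rec1}
u_{n+1}=Qu_n+\Delta_n,\qquad \Delta_n=m^{-n-1}\rG_n(w-\overline w).
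\end{equation}
By \eqref{m1}, $\dE[u_n]=Q^n\dE[u_0]$, which is bounded. Since $m^{-n}\rG_n(\overline f)$ is a fixed linear combination of the coordinates of $u_n$, \eqref{m1} now gives (i).

Let $s\le2\kappa$. By \eqref{m2}, and (i) in degree $2s$,
\begin{equation}\label{small}
\big\|m^{-n}\rG_n(f-\overline f)\big\|_2=O(m^{-n/2})\qquad\text{for all } f\in\cP_s .
\end{equation}
This bound is summable in $n$. Taking $f=w$ shows that $\|u_0\|+\sum_\ell\|\Delta_\ell\|$ is square-integrable, hence a.s.\ finite. As the powers of $Q$ are bounded and converge, the solution
\[
u_n=Q^nu_0+\sum_{\ell<n}Q^{n-1-\ell}\Delta_\ell
\]
of \eqref{rec1} is bounded in $L^2$, and by dominated convergence for series it tends a.s.\ to $\Pi(u_0+\sum_\ell\Delta_\ell)$. The limit is a multiple of $\mu$ with first coordinate $\lim m^{-n}|\dG_n^*|=W$, so it equals $W\mu$. This proves (ii) for $\overline f$. By \eqref{small}, $m^{-n}\rG_n(f-\overline f)$ tends to $0$ in $L^2$ and a.s., so (ii) holds for $f$.
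\end{pf}

\begin{Corollary}\label{cor lln}
If $f\in\cP_s$ with $s\le2\kappa$, then a.s.\ on $\nex$,
\[
\frac{N_n}{m^n}\to\frac{W}{m-1}>0,\qquad \frac{\rT_{n-1}(f)}{N_n}\to\av f,\qquad \frac{\rG_n(f)}{N_n}\to(m-1)\av f .
\]
\end{Corollary}

\begin{pf}
We have $m^{-n}\rT_{n-1}(f)=\sum_{j=1}^nm^{-j}\,m^{-(n-j)}\rG_{n-j}(f)\to W\av f/(m-1)$, and $N_n=\rT_{n-1}(1)$.
\end{pf}

\subsection{Consistency of the estimators}\label{sec cons}
By Corollary~\ref{cor lln} with $s=2$, a.s.\ on $\nex$ we have $S_{n-1}/N_n\to S$ and $\rT_{n-1}(g)/N_n\to\av g=0$. So $\wh\bth_n\to\bth$ by \eqref{errors}. If $\kappa\ge2$, the case $s=4$ gives in the same way
\[
U_{n-1}/N_n\to U,\qquad V_{n-1}/N_n\to V,\qquad \bsi_n\to\bsi,\qquad \brh_n\to\brh\qquad\text{a.s.\ on }\nex .
\]
The consistency of $\wh\bsi_n$ and $\wh\brh_n$ is obtained at the end of the next section.

\section{Martingales and convergence rates}\label{sec rate}
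\subsection{Martingales on the observed tree}
We use the martingale strong law in the following form. Let $D_\ell$ be square-integrable and $\cF_{\ell+1}$-measurable with $\dE[D_\ell\mid\cF_\ell]=0$, and let $H_\ell$ be $\cF_\ell$-measurable. Then
\begin{equation}\label{slln}
\sum_{\ell=1}^nH_\ell D_\ell=o(n)\quad\text{a.s.\ on the event}\quad\Big\{\sum_{\ell\ge1}\ell^{-2}H_\ell^2\,\dE[D_\ell^2\mid\cF_\ell]<\infty\Big\}.
\end{equation}
Indeed, $\sum_\ell H_\ell D_\ell/\ell$, stopped just before the series in \eqref{slln} exceeds a given level, is a martingale bounded in $L^2$, and Kronecker's lemma applies.

\begin{Theorem}\label{th mart}
Let $f\in\cP_s$ be a vector valued score with $s\le\kappa$, and let $M_n=\rT_{n-1}(f)$. Then $\|M_n\|^2=o(n^\alpha m^n)$ a.s.\ for every $\alpha>1/2$. Moreover, for any random matrices $K_\ell$ converging a.s.\ on $\nex$ to $K$,
\[
\frac1n\sum_{\ell=1}^n\frac{M_\ell^tK_\ell M_\ell}{N_\ell}\longrightarrow\tr\big(K\av{ff^t}\big)\qquad\text{a.s.\ on }\nex .
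\]
\end{Theorem}

\begin{pf}
Apply \eqref{m4} to each coordinate of $f$, and bound its two terms by parts (i) and (ii) of Theorem~\ref{th lln} respectively. This gives $\dE\|\rG_n(f)\|^4=O(m^{2n})$. By Minkowski's inequality, $Z_n=m^{-n/2}M_n$ is bounded in $L^4$. For $\alpha>1/2$, the series $\sum_nn^{-2\alpha}\|Z_n\|^4$ therefore has finite expectation, so its terms tend to $0$ a.s. This is the first claim.

Next, $Z_0=0$ and $Z_{\ell+1}=m^{-1/2}Z_\ell+m^{-(\ell+1)/2}\rG_\ell(f)$. By \eqref{m1} and \eqref{m2},
\[
Z_{\ell+1}Z_{\ell+1}^t=m^{-1}Z_\ell Z_\ell^t+m^{-\ell-1}\rG_\ell(\overline{ff^t})+D_\ell,
\]
where $D_\ell=Z_{\ell+1}Z_{\ell+1}^t-\dE[Z_{\ell+1}Z_{\ell+1}^t\mid\cF_\ell]$. Sum this over $\ell<n$. The $D_\ell$ are bounded in $L^2$, so their sum is $o(n)$ by \eqref{slln}. The middle term tends to $W\av{ff^t}/m$ by Theorem~\ref{th lln}(ii). The boundary term $Z_nZ_n^t$ is $o(n)$ by the first claim. Dividing by $n(1-1/m)$, we obtain
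\begin{equation}\label{qsl}
\frac1n\sum_{\ell=1}^nZ_\ell Z_\ell^t\longrightarrow\frac{W}{m-1}\av{ff^t}\qquad\text{a.s.}
\end{equation}
On $\nex$, Corollary~\ref{cor lln} gives $M_\ell^tK_\ell M_\ell/N_\ell=\frac{m-1}{W}Z_\ell^tKZ_\ell+o(\|Z_\ell\|^2)$. By \eqref{qsl}, $\sum_{\ell\le n}\|Z_\ell\|^2=O(n)$, so the remainders sum to $o(n)$, and the main terms give the stated limit.
\end{pf}

\subsection{Rate of convergence for $\wh\bth_n$}
For the rest of this section, $\kappa\ge2$ and $\tau_\ell=\wh\bth_\ell-\bth$.

\medskip
\begin{pf}[Proof of Theorem~\ref{th rate}]
Take $f=g$ in Theorem~\ref{th mart}. Almost surely on $\nex$, we have $\tau_\ell=S_{\ell-1}^{-1}M_\ell$ for large $\ell$, and $N_\ell S_{\ell-1}^{-1}\to S^{-1}$. The first claim of that theorem gives the rate. The second, applied to the matrices $N_\ell^2S_{\ell-1}^{-1}K_\ell S_{\ell-1}^{-1}$, gives
\begin{equation}\label{qsl theta}
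\frac1n\sum_{\ell=1}^nN_\ell\,\tau_\ell^tK_\ell\tau_\ell\longrightarrow\tr(KC)\qquad\text{a.s.\ on }\nex
\end{equation}
whenever $K_\ell\to K$ a.s.\ on $\nex$. It remains to choose $K_\ell=S\Sigma^{-1}S$.
\end{pf}

\subsection{Rate of convergence for $\wh\bsi_n$ and $\wh\brh_n$}
One lemma handles all the coordinates of both estimators.

\begin{Lemma}\label{lem resid}
For $i,j\in\{0,1\}$ and $r\in\{0,1,2\}$,
\[
\frac1n\sum_{k\in\dT_{n-1}^*}X_k^r\big(\wh\eps_{2k+i}\wh\eps_{2k+j}-\eps_{2k+i}\eps_{2k+j}\big)\longrightarrow q_{ij}(r)\qquad\text{a.s.\ on }\nex .
\]
\end{Lemma}

\begin{pf}
For $k\in\dG_\ell^*$ we have $\wh\eps_{2k+i}=e_i[k]-h_i[k]^t\tau_\ell$. Generation $\ell$ therefore contributes
\[
\tau_\ell^t\,\rG_\ell(x^rh_ih_j^t)\,\tau_\ell-\tau_\ell^t\,\rG_\ell(f),\qquad f=x^r(e_ih_j+e_jh_i),
\]
where $x^rh_ih_j^t$ and $f$ belong to $\cP_4$, and $f$ is a score. By Corollary~\ref{cor lln},
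\[
K_\ell=\rG_\ell(x^rh_ih_j^t)/N_\ell\longrightarrow(m-1)\av{x^rh_ih_j^t}.
\]
So by \eqref{qsl theta} the Ces\`aro mean of the first term tends to $q_{ij}(r)$.

For the second term we apply \eqref{slln} to each coordinate, $\tau_\ell$ being $\cF_\ell$-measurable. By \eqref{m2} it suffices that $\sum_\ell\ell^{-2}\|\tau_\ell\|^2\rG_\ell(\overline{\|f\|^2})$ be finite a.s.\ on $\nex$. On this event $\|\tau_\ell\|^2=o(\ell^{3/4}m^{-\ell})$ by Theorem~\ref{th rate}. The series $\sum_\ell\ell^{-5/4}m^{-\ell}\rG_\ell(\overline{\|f\|^2})$ has finite expectation by Theorem~\ref{th lln}(i), since $8\le4\kappa$. This completes the proof.
\end{pf}

\begin{pf}[Proof of Theorems~\ref{th cons}, \ref{th sigma} and \ref{th rho}]
Both $\eps_{2k+i}$ and $\wh\eps_{2k+i}$ vanish when $\xi_k^i=0$. Hence the coordinates of $U_{n-1}(\wh\bsi_n-\bsi_n)/n$ and $V_{n-1}(\wh\brh_n-\brh_n)/n$ are linear combinations of the averages in Lemma~\ref{lem resid}, with coefficients read off $\phi_0,\phi_1$ and $\psi$. Together with Section~\ref{sec cons}, this gives Theorems~\ref{th sigma} and \ref{th rho}. In particular,
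\begin{equation}\label{close}
\|\wh\bsi_n-\bsi_n\|+\|\wh\brh_n-\brh_n\|=O(n/N_n)=o(N_n^{-1/2})\qquad\text{a.s.\ on }\nex,
\end{equation}
which also finishes the proof of Theorem~\ref{th cons}.
\end{pf}

\section{Asymptotic normality}\label{sec clt}
We use the martingale central limit theorem \cite[Corollary~3.1]{HH} under Lyapunov's condition. For each $n$, let $(D_{n,k})_{1\le k\le k_n}$ be square-integrable martingale differences for a filtration $(\cH_k)$. If $\sum_k\dE[D_{n,k}^2\mid\cH_{k-1}]$ tends in probability to a constant $\lambda$, and $\sum_k\dE[D_{n,k}^4\mid\cH_{k-1}]$ tends in probability to $0$, then $\sum_kD_{n,k}\liml\cN(0,\lambda)$.

\begin{Lemma}\label{lem clt}
If $f\in\cP_s$ is a vector valued score with $s\le\kappa$, then $N_n^{-1/2}\rT_{n-1}(f)\liml\cN(0,\av{ff^t})$ under $\dP_{\nex}$.
\end{Lemma}

\begin{pf}
By the Cram\'er-Wold device we may take $f$ scalar. Let $\cH_k$ be generated by $X_1$, the whole sequence $(\xi_j)$, and $\zeta_1,\dots,\zeta_k$. Then $X_k$ is $\cH_{k-1}$-measurable, and the noise part of $\zeta_k$ is independent of $\cH_{k-1}$. Thus, for $p\le4$,
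\[
\dE\big[f[k]^p\mid\cH_{k-1}\big]=f_p[k],\qquad\text{where } f_p(x,\zeta)=\dE[f(x,\zeta)^p\mid\xi]\in\cP_{ps}.
\]
Since $\nex\in\cH_0$, the same holds under $\dP_{\nex}$. As $f_1=0$, and $N_n\geq1$ and $\delta_k$ are $\cH_0$-measurable, the variables $D_{n,k}=N_n^{-1/2}\delta_kf[k]$, $k\in\dT_{n-1}$, are martingale differences under $\dP_{\nex}$.

The sum of their conditional variances is $\rT_{n-1}(f_2)/N_n$, which tends to $\av{f_2}=\av{f^2}$ by Corollary~\ref{cor lln}. The sum of their conditional fourth moments is $\rT_{n-1}(f_4)/N_n^2$. It tends to $0$ in probability, because the nonnegative numerator has expectation $O(m^n)$ by Theorem~\ref{th lln}(i), while $N_n/m^n$ has a positive limit on $\nex$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th clt}]
Apply Lemma~\ref{lem clt} to $g\in\cP_2$ when $\kappa\ge2$, and to $g^\sigma,g^\rho\in\cP_4$ when $\kappa\ge4$. By \eqref{errors}, the limits of the design matrices in Section~\ref{sec cons} and Slutsky's lemma, the three stated limit laws hold for $\wh\bth_n$, $\bsi_n$ and $\brh_n$. By \eqref{close}, we may replace $\bsi_n$ and $\brh_n$ by $\wh\bsi_n$ and $\wh\brh_n$.
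\end{pf}

\begin{thebibliography}{99}
\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324.
\bibitem{BB} B. Bercu and V. Blandin. A Rademacher-Menchov approach for random coefficient bifurcating autoregressive processes. \emph{Stochastic Process. Appl.} 125 (2015), 1218--1243.
\bibitem{BSG} B. Bercu, B. de Saporta and A. G\'egout-Petit. Asymptotic analysis for bifurcating autoregressive processes via a martingale approach. \emph{Electron. J. Probab.} 14 (2009), 2492--2526.
\bibitem{BDG} S. V. Bitseki Penda, H. Djellout and A. Guillin. Deviation inequalities, moderate deviations and some limit theorems for bifurcating Markov chains with application. arXiv:1111.7303.
\bibitem{Bla} V. Blandin. Asymptotic results for random coefficient bifurcating autoregressive processes. arXiv:1204.2926.
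\bibitem{BH} Q. M. Bui and R. M. Huggins. Inference for the random coefficients bifurcating autoregressive model for cell lineage studies. \emph{J. Statist. Plann. Inference} 81 (1999), 253--262.
\bibitem{CS} R. Cowan and R. G. Staudte. The bifurcating autoregression model in cell lineage studies. \emph{Biometrics} 42 (1986), 769--783.
\bibitem{DM} J.-F. Delmas and L. Marsalle. Detection of cellular aging in a Galton-Watson process. \emph{Stochastic Process. Appl.} 120 (2010), 2495--2519.
\bibitem{SGM11} B. de Saporta, A. G\'egout-Petit and L. Marsalle. Parameters estimation for asymmetric bifurcating autoregressive processes with missing data. \emph{Electron. J. Stat.} 5 (2011), 1313--1353.
\bibitem{SGM} B. de Saporta, A. G\'egout-Petit and L. Marsalle. Random coefficients bifurcating autoregressive processes. \emph{ESAIM Probab. Stat.} 18 (2014), 365--399; arXiv:1205.3658.
\bibitem{Duf} M. Duflo. \emph{Random Iterative Models}. Springer, 1997.
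\bibitem{Guy} J. Guyon. Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. \emph{Ann. Appl. Probab.} 17 (2007), 1538--1569.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{Har} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.
\end{thebibliography}

\end{document}
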